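\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Complete entanglement classification of $N$ qubits via Kronecker pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In [D. Li, \emph{Entanglement classification via integer partitions} (2019)],
Jordan forms built from coefficient matrices gave a necessary condition for
SLOCC equivalence of $4n$ qubits. Later work gave normal forms for almost all
states of $N$ qubits. In this paper, we construct a SLOCC normal form for every
pure state of any number $N$ of qubits, including the states on which all
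polynomial invariants vanish. We deduce that SLOCC equivalence can be decided
with $2^{O(N)}$ arithmetic operations, which is polynomial in the number of
amplitudes, and in randomized polynomial time for Gaussian rational amplitudes.
The same bounds hold for local unitary equivalence of mixed states. The main step
uses Kronecker blocks of matrix pencils to halve the number of parties of a
tensor while at most doubling the local spins.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about two entangled states is whether stochastic local
operations and classical communication (SLOCC) can turn each into the other. For
pure states $\psi,\psi'$ of $N$ qubits, this happens exactly when
\begin{equation}
\psi'=(A_1\otimes\cdots\otimes A_N)\psi,\qquad A_q\in\GL_2(\C). \label{slocc}
\end{equation}
Three qubits have six classes \cite{Dur}. Four qubits have infinitely many, and
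these have been listed \cite{Verstraete,Chterental,Dietrich}.

For general $N$, one line of work gives necessary conditions. Li showed that
equivalent states of $4n$ qubits have proportional Jordan forms of an associated
matrix $\Phi$, and so divided the states into families labelled by integer
partitions \cite{Li19}; see also \cite{Li18}. A recent classification uses
conserved operators and kernels of reduced states \cite{Petrovich}.

A second line gives complete tests for restricted sets of states. Generic states
are separated by ratios of invariant polynomials \cite{Gour}, and by the roots of
one such polynomial \cite{Burchardt}. Oeding and Tan, whose result is the closest
to ours, compute normal forms for almost all $N$-qubit states \cite{Oeding}.
Efficient tests are also known for stabilizer states \cite{Zhang26} and for
$2\times m\times n$ systems \cite{Chitambar}.

For arbitrary states there are criteria in terms of coefficient matrices
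\cite{ZZH} and, for local unitary (LU) equivalence, the method of Kraus
\cite{Kraus}. We know of no bound polynomial in $2^N$ for checking them. A general
decision procedure for polynomial equations \cite{Renegar}, applied to
Eq.~(\ref{slocc}), takes $2^{O(N\log N)}$ operations.

In this paper, we attach to every $N$-qubit state $\psi$ a set $\cN(\psi)$ of at
most $12^N$ states in its class, and show that
\begin{equation*}
\psi,\psi'\text{ are SLOCC equivalent}\iff\cN(\psi)=\cN(\psi').
\end{equation*}
The condition can be checked with $2^{O(N)}$ operations. To our knowledge, this is
the first test that covers all states at a cost polynomial in the number of
amplitudes.

The paper is arranged as follows. In Section II, we extract from any tensor a
covariant object on one or two parties. In Section III, we use it to construct
$\cN(\psi)$. In Section IV, we derive the tests for SLOCC and LU equivalence. In
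Section V, we compare the results with earlier classifications.

\section{Covariant binary forms and links via Kronecker pencils}

States are nonzero and unnormalized, and qubits are not permuted. An
\emph{operation} is one addition, subtraction, multiplication, division or zero
test of complex numbers, or one step of discrete bookkeeping. Root extraction is
counted separately.

Write $x=|0\rangle$ and $y=|1\rangle$. Let $V_k$ be the space of binary forms of
degree $k$ in $x,y$, that is, the spin-$k/2$ representation of
$\SL_2=\SL_2(\C)$. Consider $n$ ordered \emph{sites} and the group $G=\SL_2^n$.
Its irreducible representations are
\begin{equation}
V_{\bd}=V_{d_1}\otimes\cdots\otimes V_{d_n}.
\end{equation}
Put $|\bd|=\sum_i d_i$, and call site $i$ \emph{active} if $d_i>0$. Each $V_k$
has a nondegenerate invariant bilinear form. We use the product form on tensor
products, and $\perp$ refers to it. We also use the equivariant embedding
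\begin{equation}
\iota:V_k\to V_1\otimes V_{k-1},\quad
\iota f=x\otimes\partial_xf+y\otimes\partial_yf, \label{iota}
\end{equation}
for $k\ge1$.

A rule is \emph{covariant} if applying a group element to its input applies the
same element to its output. In this section, vectors and forms are taken up to a
nonzero factor.

One covariant rule is used repeatedly. Let $Y$ be built from the $V_k$ by tensor
products, duals and exterior powers. Fix an ordered decomposition of $Y$ into
irreducible summands. It is found from highest weight vectors by linear algebra,
with $\mathrm{poly}(\dim Y)$ operations. If $v\in Y$ is not $G$-invariant, let
$E(v)$ be its first nonzero component in a nontrivial summand. Then $E(v)$ is a
nonzero vector of some $V_{\be}$ with $\be\ne0$, and $E(gv)=gE(v)$.

\subsection{From a subspace to a form or a tensor}

A subspace $L\subset V_1\otimes W$ defines a matrix pencil $xP+yQ$, where the maps
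$P,Q:L\to W$ are given by $\ell=x\otimes P\ell+y\otimes Q\ell$. The column minimal
indices of the pencil form an integer partition. The three cases of the next
lemma are that the partition is empty, that the blocks belonging to its smallest
part fill some of $W$, and that they fill all of $W$.

\textit{Lemma 1.} Let $\dim W\le\dim L<2\dim W$. There is a rule, covariant under
$\SL_2\times\GL(W)$ and using $\mathrm{poly}(\dim W)$ operations, that returns one
of the following:

(a) a nonzero binary form of degree $\dim W$;

(b) a subspace $0\ne W'\subsetneq W$;

(c) a complement of $L$ in $V_1\otimes W$.

The proof is in Appendix A. Iterating the lemma gives the following.

\textit{Lemma 2.} Let $0\ne L\subsetneq V_{\bd}$. There is a $G$-covariant rule,
using $\mathrm{poly}(\dim V_{\bd})$ operations, that returns either a nonzero form
at one site, of degree between $1$ and $\dim V_{\bd}$, or a nonzero vector of
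$V_{\be}$, where $\be\ne0$ and $e_j\le2d_j$ for all $j$.

Proof. Let $i$ be the first active site. Let $\bd'$ be $\bd$ with $d_i$ lowered by
one, and put $W=V_{\bd'}$. By Eq.~(\ref{iota}),
\begin{equation}
L\subset V_{\bd}\subset V_1\otimes W,
\end{equation}
where $g\in G$ acts on $V_1$ by $g_i$. Since $V_{\bd}$ is irreducible, $L$ is not
$G$-invariant. Hence neither is its orthogonal space $L^\perp$ in $V_1\otimes W$.
Put $L_1=L$ if $\dim L\ge\dim W$, and $L_1=L^\perp$ otherwise. Apply Lemma 1 to
$L_1$.

In case (a), return the form, placed at site $i$.

In case (b), start again with $W'\subsetneq V_{\bd'}$. This lowers $|\bd|$, and it
cannot occur when $\bd'=0$. So it happens fewer than $|\bd|$ times, and
$|\bd|<\dim V_{\bd}$.

In case (c), let $\Pi\in\End(V_1\otimes W)$ be the projector onto $L_1$ along the
complement. It is not invariant, because its image is not. Return $E(\Pi)$. The
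weights of $V_1\otimes W$ at site $j$ lie in $[-d_j,d_j]$, so every summand
$V_{\be}$ of $\End(V_1\otimes W)$ has $e_j\le2d_j$. $\square$

\subsection{From a tensor to one or two sites}

Definition. A \emph{mark} is one of the following.

(i) A pair $(i,f)$, where $f$ is a squarefree binary form of degree between $1$
and $12$. The element $g\in G$ sends it to $(i,g_if)$.

(ii) A \emph{link} $(i,j,h)$, where $i<j$ and $h\in\PGL_2(\C)$. The element $g$
sends it to $(i,j,g_jhg_i^{-1})$.

The bound $12$ comes from the next lemma, proved in Appendix B.

\textit{Lemma 3.} There is an $\SL_2$-covariant rule that turns a nonzero form of
degree $k\ge1$ into a squarefree form of degree between $1$ and $12$, using
$\mathrm{poly}(k)$ operations.

\textit{Theorem 1.} Let $0<|\bd|\le N$. There is a $G$-covariant rule that assigns
a mark to every nonzero $T\in V_{\bd}$, using $2^{O(N)}$ operations.

Proof. The rule works in rounds. A round starts from a nonzero $T\in V_{\be}$ with
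$s\ge1$ active sites. Whenever a nonzero form of positive degree at one site
appears, we apply Lemma 3 and stop.

(a). The case $s=1$

Here $T$ is such a form.

(b). The case $s\ge3$

Let $A$ consist of the $\lfloor s/2\rfloor+1$ active sites with the largest $e_i$,
preferring earlier sites in a tie. Write $T$ as a coefficient matrix whose rows
belong to $A$ and whose columns belong to the other sites. This matrix has more
rows than columns. Its column space is therefore a nonzero proper subspace of
$\bigotimes_{i\in A}V_{e_i}$, and it depends covariantly on $T$. Lemma 2 gives a
form, or a new vector whose active sites lie in $A$. The new vector starts the
next round.

(c). The case $s=2$

Let $i<j$ be the active sites. Suppose first that the coefficient matrix is not
square, or is singular. Then proceed as in (b), with $A$ the single site of larger
degree, or $A=\{i\}$ in a tie. The column space is again nonzero and proper.

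Otherwise $e_i=e_j=k$. By the invariant bilinear form, $T$ is an invertible
operator on $V_k$ that transforms as $T\mapsto g_jTg_i^{-1}$. Let
$\mathfrak{s}\subset\End(V_k)$ be the image of $\mathfrak{sl}_2$, and put
$\mathfrak{t}=T\mathfrak{s}T^{-1}$. Since $g_i$ normalizes $\mathfrak{s}$, this
space transforms as $\mathfrak{t}\mapsto g_j\mathfrak{t}g_j^{-1}$.

If $\mathfrak{t}=\mathfrak{s}$, conjugation by $T$ is an automorphism $\alpha$ of
$\mathfrak{sl}_2$. It equals conjugation by a unique $h\in\PGL_2(\C)$, found from
the linear equations $hX=\alpha(X)h$. Return the link $(i,j,h)$. It is covariant
by the uniqueness of $h$.

If $\mathfrak{t}\ne\mathfrak{s}$, then $\mathfrak{t}$ is not invariant. Indeed,
\begin{equation}
\End(V_k)\cong V_0\oplus V_2\oplus\cdots\oplus V_{2k}
\end{equation}
has only one invariant subspace of dimension three. So a vector $v$ spanning
$\Lambda^3\mathfrak{t}\subset\Lambda^3\End(V_k)$ is not invariant, and $E(v)$ is a
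nonzero form at site $j$ of degree between $1$ and $6k$.

(d). The cost

Let round $t=0,1,\ldots$ start in $V_{\be(t)}$ with $s_t$ active sites. The $s_t$
decrease strictly, and $s_{t+1}\le s_t/2+1$. Hence
\begin{equation}
s_t\le N/2^t+2,\qquad e_i(t)\le2^td_i. \label{halve}
\end{equation}
A round with $s_t\ge3$ has $2^t\le N$, and at most two rounds have $s_t\le2$. So
every round has $2^t\le4N$. For an active site,
$e_i(t)+1\le2^t(d_i+1)\le2^{t+d_i}$. Also $ts_t\le N/2+2t$ by Eq.~(\ref{halve}).
Therefore
\begin{equation}
\dim V_{\be(t)}\le2^{ts_t+N}\le16N^2\,2^{3N/2}. \label{size}
\end{equation}
The cost of each round, including a final use of Lemma 3, is bounded by a fixed
polynomial in this dimension. $\square$

\section{Classification of pure states of $N$ qubits via normal forms}

Each mark removes one factor $\SL_2$ from the group. A link forces two sites to
carry the same operator. A linear factor of a form restricts the operator at one
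site to be triangular.

\subsection{Frames}

A \emph{frame} $F$ is a partition of the $N$ qubits into blocks, each of which is
called \emph{free} or \emph{pinned}. Blocks are ordered by their first qubits. Let
$H_F$ be the group of operators
\begin{equation}
c\bigotimes_{b}g_b^{\otimes|b|},\qquad c\in\C^*,\ g_b\in\SL_2, \label{HF}
\end{equation}
on $\cH=(\C^2)^{\otimes N}$. Here $g_b$ acts on each qubit of the block $b$, and
$g_b$ is lower triangular when $b$ is pinned. Lower triangular means that $g_b$
preserves the line $\C y$.

The group $H_F$ is the product of two commuting subgroups. The subgroup $S_F$ is
given by the free blocks. The subgroup $R_F$ is given by the scalar and the pinned
blocks. Let $F_0$ be the frame with $N$ free blocks. The orbits of $H_{F_0}$ are
the SLOCC classes.

The triangular part is handled by the next lemma, proved in Appendix C.

\textit{Lemma 4.} With $2^{O(N)}$ operations, one can compute a state
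$\nu_F(\psi)\in R_F\psi$ that depends only on the orbit $R_F\psi$.

\subsection{The sets $\cN(F,\psi)$}

We define $\cN(F,\psi)$ by recursion on the number of free blocks.

\paragraph{The state is $S_F$-invariant}
Put $\cN(F,\psi)=\{\nu_F(\psi)\}$. This includes the case of no free blocks.

\paragraph{The state is not $S_F$-invariant}
Write
\begin{equation}
\psi=\sum_\beta\psi_\beta\otimes|\beta\rangle,
\end{equation}
where $\beta$ runs over the bit strings of the pinned qubits in lexicographic
order. Take the first $\beta$ for which $\psi_\beta$ is not $S_F$-invariant.
Regard the free blocks as sites, and put $T=E(\psi_\beta)\in V_{\bd}$. Each $d_i$
is at most the size of block $i$, so $0<|\bd|\le N$. Theorem 1 gives a mark.

If the mark is a link $(i,j,h)$, apply a matrix representing $h^{-1}$ to each
qubit of block $j$, and call the result $\psi_h$. Let $F'$ be $F$ with blocks $i$
and $j$ merged into one free block. Put
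\begin{equation}
\cN(F,\psi)=\cN(F',\psi_h). \label{rec1}
\end{equation}

If the mark is $(i,f)$, then for each linear factor $p\in V_1$ of $f$ choose
$k_p\in\SL_2$ with $k_pp\in\C y$. Apply $k_p$ to each qubit of block $i$, and call
the result $\psi_p$. Let $F'$ be $F$ with block $i$ pinned. Put
\begin{equation}
\cN(F,\psi)=\bigcup_p\cN(F',\psi_p). \label{rec2}
\end{equation}

Finally, put $\cN(\psi)=\cN(F_0,\psi)$.

\subsection{The sets are complete invariants}

\textit{Theorem 2.} Let $F$ be any frame, and let $\psi,\psi'$ be any pure states
of $N$ qubits.

(1) $\cN(F,\psi)$ is a nonempty subset of $H_F\psi$ with at most $12^N$ elements.
It is computed with $2^{O(N)}$ operations and $2^{O(N)}$ extractions of roots of
polynomials of degree at most $12$.

(2) If $\psi'\in H_F\psi$, then $\cN(F,\psi')=\cN(F,\psi)$, whatever choices are
made in the construction. Otherwise the two sets are disjoint.

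In particular, $\psi$ and $\psi'$ are SLOCC equivalent if and only if
$\cN(\psi)=\cN(\psi')$.

Proof. Each step applies an element of $H_F$ and passes to a subgroup
$H_{F'}\subset H_F$. It lowers the number of free blocks by one and has at most
$12$ branches. Theorem 1 and Lemma 4 bound the cost of a step. This proves (1),
and also the disjointness in (2).

Now let $\psi'$ be the image of $\psi$ under the operator in Eq.~(\ref{HF}). Write
that operator as $sr$, with $s\in S_F$ and $r\in R_F$. We use induction on the
number of free blocks.

Since $r$ commutes with $S_F$, either both states are $S_F$-invariant or neither
is. If both are, then $\psi'=r\psi$, and Lemma 4 gives the claim.

Suppose that neither is. The matrix of $r$ on the pinned qubits is lower
triangular, so
\begin{equation}
\psi'_\beta=s\Big(r_{\beta\beta}\psi_\beta
+\sum_{\gamma<\beta}r_{\beta\gamma}\psi_\gamma\Big),\quad r_{\beta\beta}\ne0.
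\end{equation}
Thus both states select the same $\beta$. For this $\beta$, the vectors
$\psi_\gamma$ with $\gamma<\beta$ are invariant and have no component in a
nontrivial summand. Hence $E(\psi'_\beta)=r_{\beta\beta}\,sE(\psi_\beta)$. By
Theorem 1, the mark of $\psi'$ is the image under $s$ of the mark of $\psi$.

For a link, we have $h'=g_jhg_i^{-1}$. The operator that takes $\psi_h$ to
$\psi'_{h'}$ acts on the qubits of block $j$ by $h'^{-1}g_jh$, which is a scalar
multiple of $g_i$. On every other block $b$ it acts by $g_b$. So it lies in
$H_{F'}$, and the induction hypothesis applies to Eq.~(\ref{rec1}).

For a form, $p\mapsto p'=g_ip$ matches the linear factors of the two marks. The
operator that takes $\psi_p$ to $\psi'_{p'}$ acts on the qubits of block $i$ by
$k_{p'}g_ik_p^{-1}$, which preserves $\C y$. So it lies in $H_{F'}$, and the
unions in Eq.~(\ref{rec2}) agree term by term. $\square$

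Order vectors lexicographically by the real and imaginary parts of their
amplitudes. Then Theorem 2 has the following consequence.

\textit{Corollary 1.} (Normal form) The first element of $\cN(\psi)$ is SLOCC
equivalent to $\psi$. Two states are SLOCC equivalent if and only if these first
elements coincide.

\section{Deciding SLOCC and LU equivalence}

\subsection{Pure states under SLOCC}

A branch of the recursion takes at most $N$ roots, each of degree at most $12$.
It therefore stays in a field extension of degree at most $12^N$. This is small
enough to handle the roots symbolically.

\textit{Theorem 3.} Let $\psi,\psi'$ be any pure states of $N$ qubits, given by
their $2^N$ amplitudes.

(1) SLOCC equivalence of $\psi$ and $\psi'$ can be decided deterministically with
$2^{O(N)}$ operations and no root extraction.

(2) If the amplitudes lie in $\mathbb{Q}(\mathrm{i})$, it can be decided by a
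randomized Turing machine, with error probability at most $1/3$, in time
polynomial in the length of the input.

Both statements also hold for the relation $\psi'\in H_F\psi$, for any frame $F$.

The proof is in Appendix D.

\subsection{Mixed states under LU}

\textit{Corollary 2.} The bounds of Theorem 3 hold for deciding whether two
arbitrary $N$-qubit density matrices $\rho,\sigma$ are LU equivalent.

Proof. We first recall why LU equivalence is the same as similarity by a local
invertible operator; see also \cite{Turner}. Suppose that $g\rho g^{-1}=\sigma$
with $g=\bigotimes_qg_q$. Taking adjoints shows that $g^\dagger g$ commutes with
$\rho$. So does its positive square root
$|g|=\bigotimes_q(g_q^\dagger g_q)^{1/2}$. Then $u=g|g|^{-1}$ is a local unitary
with $u\rho u^\dagger=\sigma$.

Now add a partner $q'$ to each qubit $q$. Let $\omega$ be the product of the
singlets on the pairs $\{q,q'\}$, and let $F$ be the frame with these pairs as
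free blocks. The map $\rho\mapsto\psi_\rho=(\rho\otimes I)\omega$ is injective.
For $g_q\in\SL_2$ we have $(g\otimes g)\omega=\omega$, and so
\begin{equation}
(g\otimes g)\psi_\rho=\psi_{g\rho g^{-1}}.
\end{equation}
Thus $\psi_\sigma\in H_F\psi_\rho$ if and only if $\sigma=c\,g\rho g^{-1}$ for
some $c$ and $g$. The traces force $c=1$. Apply Theorem 3 to these $2N$ qubits.
$\square$

Taking normalized projectors, the corollary also decides LU equivalence of
arbitrary code spaces.

\section{Comparison to earlier classifications}

The Jordan forms of \cite{Li19} leave infinitely many classes unseparated for
every $N=4n\ge8$, even if all choices of row qubits are used. To see this, let $Z$
be the span of the bit strings with fewer than $N/2$ ones. As $t\to0$, the operator
$\mathrm{diag}(t,t^{-1})^{\otimes N}$ sends each $\psi\in Z$ to zero. The matrix
$\Phi$ is linear in $\psi$ and changes by a similarity under $\SL_2^N$
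\cite{Li19}. So $\Phi$ is nilpotent on $Z$, and only finitely many lists of Jordan
forms occur there. On the other hand,
\begin{equation}
\dim Z\ge1+N+\binom N2>3N+1,
\end{equation}
while a SLOCC class has dimension at most $3N+1$. Hence $Z$ meets infinitely many
classes. All homogeneous invariant polynomials of positive degree vanish on $Z$ as
well. Theorem 2 separates all of these classes.

A four-qubit example shows how marks work. Li notes that the representative
$L_{ab_3}(a=b=0)$, which is the W state up to bit flips, has the same Jordan form
as $|0000\rangle+|0111\rangle$ \cite{Li19}. We apply Theorem 1 to these two
inequivalent states. In both cases $A=\{1,2,3\}$.

For the W state, the column space is spanned by $|000\rangle$ and
$|100\rangle+|010\rangle+|001\rangle$. Lemma 1, applied to its orthogonal space,
gives the span of $|00\rangle$ and $|01\rangle-|10\rangle$ on qubits $2,3$. The
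next pencil has determinant $x^2$, so the mark is $(2,x)$.

For the other state, the column space is spanned by $|000\rangle$ and
$|011\rangle$. Lemma 1 gives the span of $|01\rangle$ and $|10\rangle$. The next
pencil has determinant $-xy$, so the mark is $(2,xy)$. The two marks have
different degrees, which separates the states.

Passing to a covariant object on few qubits is an established idea. It underlies
the standard form of Kraus \cite{Kraus}, the reduction maps of Oeding and Tan
\cite{Oeding}, and the roots on the Bloch sphere of Burchardt \emph{et al.}
\cite{Burchardt}. Those objects are given by fixed polynomial formulas and can
degenerate. For instance, the LU method of \cite{Kraus} then keeps up to
$\lceil N/2\rceil$ local unitaries as unknowns. Theorem 1 produces an object that
never degenerates, and Eq.~(\ref{size}) bounds its cost.

Kronecker pencils were applied to SLOCC by Chitambar, Miller and Shi
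\cite{Chitambar}, for three parties. The possibility that one local operator is
tied to another appears in \cite{Kraus}. Branching over an invariantly chosen
finite set and taking the least result is familiar from canonical labelling of
graphs \cite{Babai}. For stabilizer states given by generators, the test of
\cite{Zhang26} is polynomial in $N$ and so is much faster than ours.

\section{Summary}

We have shown that every nonzero tensor in a nontrivial irreducible representation
of $\SL_2^n$ determines covariantly either a binary form of degree between $1$ and
$12$ at one site, or a link between two sites. This gives a complete SLOCC
invariant and a normal form for all pure states of any number of qubits. SLOCC
equivalence of pure states and LU equivalence of mixed states can both be decided
with a number of operations polynomial in $2^N$.

The results concern exact input. The degree of the polynomial is large, and we have
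not tried to lower it. We leave open whether the randomness in Theorem 3(2) can be
removed, and whether the same bounds hold for larger local dimensions or with
permutations of the qubits allowed.

\section*{Appendix A\quad Properties of the pencil $xP+yQ$}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}

We use Kronecker's theorem \cite{Gantmacher}. For linear maps $P,Q:L\to W$, there
are decompositions $L=\bigoplus L_a$ and $W=\bigoplus W_a$ in which $xP+yQ$ is a
direct sum of blocks of three kinds:

(i) square blocks with nonzero determinant;

(ii) $k\times(k+1)$ blocks $K_k$, $k\ge0$, with $x$ on the diagonal and $y$ on the
superdiagonal;

(iii) transposes of the $K_k$.

\noindent In our setting $K_0$ does not occur, since $P\ell=Q\ell=0$ implies
$\ell=0$.

The pencil of $\iota V_k\subset V_1\otimes V_{k-1}$ is $K_k$. This is seen in the
basis $e_j=x^{k-j}y^j/((k-j)!\,j!)$ of $V_k$ and the analogous basis of $V_{k-1}$.
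The kernel of $K_k$ over $\C(x,y)$ is spanned by the vector with entries
\begin{equation}
u_j=(-1)^jx^jy^{k-j},\qquad 0\le j\le k. \label{ker}
\end{equation}
These entries are coprime, so every polynomial kernel vector is a polynomial
multiple of this one. Blocks of kinds (i) and (iii) have zero kernel over
$\C(x,y)$.

For $k\ge1$, define
\begin{equation}
M_k=\{\varphi\in\mathrm{Hom}(V_{k-1},W):(I\otimes\varphi)\iota V_k\subset L\}.
\end{equation}
This is the solution space of a linear system.

\textit{Property 1.} Suppose that blocks of kind (ii) occur, and let
$K_\varepsilon$ be the smallest. Then $\varepsilon$ is the least $k$ with
$M_k\ne0$. The evaluation map
\begin{equation}
\theta:V_{\varepsilon-1}\otimes M_\varepsilon\to W,\qquad
v\otimes\varphi\mapsto\varphi(v),
\end{equation}
is injective. Its image is the sum of the $W_a$ over the blocks equal to
$K_\varepsilon$, and
$(I\otimes\theta)(\iota V_\varepsilon\otimes M_\varepsilon)$ is the sum of the
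corresponding $L_a$.

Proof. Since $L_a\subset V_1\otimes W_a$, the space $M_k$ is the direct sum of the
analogous spaces of the blocks. Consider one block and a nonzero $\varphi$ in its
space. The map $\tilde\varphi=(I\otimes\varphi)\iota:V_k\to L_a$ satisfies
$P\tilde\varphi=\varphi\partial_x$ and $Q\tilde\varphi=\varphi\partial_y$. It is
nonzero because $\partial_x$ is onto. Hence $\sum_ju_j\tilde\varphi(e_j)$ is a
nonzero kernel vector of the block, homogeneous of degree $k$ and linear in
$\varphi$.

By the description of the kernels, the block must be $K_l$ with $l\le k$. If
$l=k$, its space has dimension at most one. It is then spanned by the isomorphism
$V_{k-1}\to W_a$ that identifies $\iota V_k$ with $L_a$. Summing over the blocks
gives all the claims. $\square$

\textit{Property 2.} For $g\in\SL_2$ and $a\in\GL(W)$, the map
$\varphi\mapsto a\varphi g^{-1}$ takes the space $M_k$ of $L$ onto that of
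$(g\otimes a)L$.

Proof. The subspace $\iota V_k$ is invariant under $g\otimes g$. Therefore
$(I\otimes a\varphi g^{-1})\iota V_k=(g\otimes a)(I\otimes\varphi)\iota V_k$.
$\square$

\textit{Proof of Lemma 1.} If the pencil is square and $\det(xP+yQ)\ne0$, return
this determinant, computed by interpolation. It is covariant up to a factor. This
is case (a).

Otherwise the pencil has a nonzero kernel over $\C(x,y)$, because
$\dim L\ge\dim W$. So a block of kind (ii) occurs. Find $\varepsilon\le\dim W$ and
$\theta$ by solving for $M_1,M_2,\ldots$ in turn. If $\theta$ is not onto, return
its image. This is case (b).

If $\theta$ is onto, Property 1 shows that it is bijective and that
$L=(I\otimes\theta)(\iota V_\varepsilon\otimes M_\varepsilon)$. Let $J$ be the
kernel of the multiplication map $V_1\otimes V_{\varepsilon-1}\to V_\varepsilon$.
By Euler's identity, $J$ is an invariant complement of $\iota V_\varepsilon$.
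Return $(I\otimes\theta)(J\otimes M_\varepsilon)$. This is case (c).

Property 2 gives the covariance in cases (b) and (c). The Kronecker decomposition
itself is never computed. $\square$

\section*{Appendix B\quad Reduction of a binary form to degree at most 12}
\setcounter{equation}{0}\renewcommand{\theequation}{B\arabic{equation}}

The group $\PGL_2(\C)$ acts on $V_{12}$ by $q\mapsto(\det g)^{-6}gq$. We use this
action on $V_{12}$ throughout the appendix.

\textit{Property 3.} Every finite subgroup $\Gamma\subset\PGL_2(\C)$ fixes a
nonzero vector of $V_{12}$.

Proof. Up to conjugacy, $\Gamma$ normalizes the diagonal subgroup, or lies in the
octahedral group $S_4$, or is the icosahedral group $A_5$ \cite{Klein}. In the
first case it fixes $x^6y^6$. In the second, the sextic of the six vertices of the
octahedron transforms by a character of $S_4$, so its square is fixed. In the
third, the form of the twelve vertices of the icosahedron transforms by a
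character of $A_5$, which is trivial. $\square$

\textit{Proof of Lemma 3.} Replace the given form by its squarefree part $f$, using
a greatest common divisor. Let $m=\deg f$. If $m\le12$, return $f$.

Otherwise, let $\tau$ run over the $\mu=m(m-1)(m-2)$ ordered triples of distinct
linear factors of $f$, each taken up to a scalar. Let $g_\tau\in\PGL_2(\C)$ be the
unique element taking the lines of $x,y,x+y$ to $\tau$. The form $g_\tau^{-1}f$ is
divisible by $y$ exactly once. Scale it so that the coefficient of $x^{m-1}y$ is
$1$, and call it $f_\tau$. For integers $0\le c\le m\mu^2$ and $0\le r<\mu$, and
monomials $q\in V_{12}$, put
\begin{equation}
\Omega(c,r,q)=\sum_\tau f_\tau(c,1)^r\,g_\tau q, \label{Omega}
\end{equation}
with $0^0=1$. Replacing $f$ by $gf$ replaces $g_\tau$ by $gg_\tau$ and leaves
$f_\tau$ unchanged. So each $\Omega(c,r,q)$ is covariant. Return the squarefree
part of the first nonzero one, in a fixed order.

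We show that a nonzero one exists. Let $\Gamma$ be the finite group preserving the
set of factors of $f$. Then $f_\tau=f_{\tau'}$ if and only if
$\tau'\in\Gamma\tau$. Two different forms $f_\tau$ agree at $(c,1)$ for at most
$m$ values of $c$. So some $c$ in our range separates all the different ones.

Suppose that all $\Omega(c,r,q)$ vanish for this $c$. By the Vandermonde
determinant, the sum of $g_\tau q$ over each orbit $\Gamma\tau_0$ vanishes. That
is,
\begin{equation}
\sum_{\gamma\in\Gamma}\gamma g_{\tau_0}q=0
\end{equation}
for all monomials $q$. Then averaging over $\Gamma$ annihilates $V_{12}$, contrary
to Property 3.

It remains to evaluate Eq.~(\ref{Omega}) without roots. One of the shears
$y\mapsto y+ax$, $a=0,\ldots,m$, makes the coefficient of $x^m$ nonzero. By
covariance we may apply it and undo it at the end. The factors are now $x-ty$,
where $t$ is a root of $p(t)=f(t,1)$, scaled to be monic. Let $\mathbb{K}$ be the
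field generated by the coefficients of $p$, and let
\begin{equation}
\mathcal{A}=\mathbb{K}[t_1,t_2,t_3]/(p(t_1),\,p[t_1,t_2],\,p[t_1,t_2,t_3]),
\end{equation}
where the last two generators are divided differences of $p$.

The generators are monic in $t_1,t_2,t_3$, of degrees $m,m-1,m-2$ respectively. So
$\mathcal{A}$ has dimension $\mu$ and an explicit monomial basis. The $\mu$ triples
of distinct roots give $\mu$ homomorphisms $\mathcal{A}\to\C$. Thus
$\mathcal{A}\otimes\C\cong\C^\mu$, and the sum over $\tau$ is the trace of
$\mathcal{A}$. We can represent $g_\tau$ by
\begin{equation}
x\mapsto(t_2-t_3)(x-t_1y),\quad y\mapsto(t_3-t_1)(x-t_2y).
\end{equation}
Every element by which we must divide is nonzero at all triples, and hence is a
unit of $\mathcal{A}$. Therefore Eq.~(\ref{Omega}) is computed with
$\mathrm{poly}(m)$ operations. $\square$

\section*{Appendix C\quad Normal forms under triangular local operators}
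\setcounter{equation}{0}\renewcommand{\theequation}{C\arabic{equation}}

We adapt two standard tools: cross-sections for unipotent groups \cite{Corwin} and
lattice methods for torus actions \cite{Burgisser}.

Let $F$ have $m$ pinned blocks. Let $\mathfrak{u}$ be the span of the operators
$\sum_{q\in b}|1\rangle\langle0|_q$ for the pinned blocks $b$. They commute, and
they are strictly lower triangular in the lexicographic basis. We have
$R_F=\Delta U$, where $U=\exp\mathfrak{u}$ and $\Delta$ is the diagonal subgroup of
$R_F$. The group $\Delta$ normalizes $U$.

Number the coordinates from $1$ to $D=2^N$. Put $O_0=U\psi$. Let $O_k$ be the set
of vectors in $O_{k-1}$ whose $k$th coordinate is zero, if there are any, and let
$O_k=O_{k-1}$ otherwise.

\textit{Property 4.} The set $O_D$ consists of one vector $w(\psi)$, computable
with $\mathrm{poly}(D)$ operations. Moreover, $w(\delta u\psi)=\delta w(\psi)$ for
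$\delta\in\Delta$ and $u\in U$.

Proof. We construct a subspace $\mathfrak{u}_k\subset\mathfrak{u}$ and a vector $v$
such that $O_k=\exp(\mathfrak{u}_k)v$, and such that the first $k$ coordinates of
$Xv$ vanish for all $X\in\mathfrak{u}_k$. Start with $\mathfrak{u}_0=\mathfrak{u}$
and $v=\psi$.

Assume this for $k-1$, and let $X\in\mathfrak{u}_{k-1}$. By strict triangularity,
$(X^rv)_k=0$ for $r\ge2$. Hence
\begin{equation}
(e^Xv)_k=v_k+\lambda(X),\qquad\lambda(X)=(Xv)_k.
\end{equation}
If $\lambda=0$, then $O_k=O_{k-1}$, and we change nothing. Otherwise choose $X_0$
with $\lambda(X_0)=-v_k$, put $\mathfrak{u}_k=\ker\lambda$, and replace $v$ by
$e^{X_0}v$. The required vanishing holds because $Xe^{X_0}v=e^{X_0}Xv$.

At $k=D$ we have $\mathfrak{u}_Dv=0$, so $O_D=\{v\}$. The sets $O_k$ depend only on
$U\psi$. Their definition commutes with $\Delta$, which normalizes $U$ and
preserves zero coordinates. $\square$

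\textit{Proof of Lemma 4.} By Property 4, it suffices to select a point of the
orbit $\Delta w$, where $w=w(\psi)$. The support of $w$ is constant on this orbit.
The group $\Delta$ is the image of $(\C^*)^{m+1}$, which multiplies each nonzero
coordinate $w_a$ by $\prod_jt_j^{B_{aj}}$. Here $B$ is an integer matrix with
entries of absolute value at most $N$.

The Hermite normal form gives a unimodular matrix $C$ such that the first $r$ rows
of $CB$ are linearly independent and the others are zero. Both $C$ and $C^{-1}$ are
computable in $\mathrm{poly}(D)$ bit operations \cite{Kannan}. We use a fixed
algorithm, so that $C$ depends only on $B$.

Pass to the coordinates $z_a=\prod_bw_b^{C_{ab}}$. The torus acts transitively on
$(z_1,\ldots,z_r)\in(\C^*)^r$ and fixes the other $z_a$. Replace $z_1,\ldots,z_r$ by
$1$, and change back with $C^{-1}$. The result $\nu_F(\psi)$ lies in $\Delta w$ and
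depends only on that orbit. The exponents have polynomial bit length, so repeated
squaring takes $\mathrm{poly}(D)$ operations. $\square$

\section*{Appendix D\quad The number of operations without root extraction}
\setcounter{equation}{0}\renewcommand{\theequation}{D\arabic{equation}}

\textit{Proof of Theorem 3(1).} Consider the program that follows one branch of the
recursion for $\psi$, follows one branch for $\psi'$, and compares the two
outputs. By Theorem 2, $\psi'\in H_F\psi$ if and only if some run finds them equal.
A run has $2^{O(N)}$ steps and makes at most $2N$ choices, each among at most $12$
linear factors.

We simulate all runs together by dynamic evaluation \cite{D5}. Let $\mathbb{K}$ be
the field generated by the amplitudes. We keep a list of copies of the program.
Each copy has a commutative $\mathbb{K}$-algebra $\mathcal{A}$, given by a
multiplication table, and stores its numbers as elements of $\mathcal{A}$. We
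maintain two conditions. First, $\mathcal{A}$ has exactly $\dim\mathcal{A}$
homomorphisms to $\C$ over $\mathbb{K}$, so it is a product of fields. Second, the
homomorphisms of all the copies reproduce exactly the runs so far. Initially there
is one copy, with $\mathcal{A}=\mathbb{K}$.

(a). Arithmetic is done in $\mathcal{A}$. A divisor is nonzero in every run, so it
is a unit, and its inverse is found by linear algebra.

(b). To test an element $a$ for zero, compute
$\mathcal{A}=a\mathcal{A}\times\mathrm{Ann}(a)$ by linear algebra. The element $a$
is a unit in the first factor and zero in the second. Continue with one copy for
each nonzero factor.

(c). To choose a factor of a squarefree form $f$, first test its coefficients for
zero. If $y$ divides $f$, make a separate copy for that choice. The other factors
are $x-ty$, where $t$ is a root of the monic polynomial $p$ proportional to
$f(t,1)$. For them, pass to $\mathcal{A}[t]/(p)$. Both conditions persist, because
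$p$ is squarefree in every run.

The dimensions of the algebras add up to the number of runs so far, which is at
most $12^{2N}$. So one step of all the copies costs $2^{O(N)}$ operations in
$\mathbb{K}$, and so does the whole simulation. $\square$

\textit{Proof of Theorem 3(2).} The input has length at least $2^N$, so the
algorithm of part (1) makes polynomially many operations in
$\mathbb{Q}(\mathrm{i})$. Represent each number as $(u+\mathrm{i}v)/w$, where the
integers $u,v,w$ are nodes of one division-free straight-line program starting from
$1$. Loading the input takes polynomially many nodes, and each arithmetic operation
adds a bounded number.

For a zero test we use the method of Sch\"onhage \cite{Schonhage}. A nonzero integer
computed with $l$ nodes has absolute value at most $2^{2^l}$, and hence at most
$2^l$ prime divisors. So evaluation modulo a random prime of $O(l)$ bits detects it
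with probability at least $1/2$. Polynomially many repetitions make the probability
that any test errs less than $1/3$. We stop the machine if it exceeds the time
bound of an error-free run. $\square$

\begin{thebibliography}{99}
\bibitem{Dur} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A \textbf{62}, 062314 (2000).
\bibitem{Verstraete} F. Verstraete, J. Dehaene, B. De Moor, and H. Verschelde, Phys. Rev. A \textbf{65}, 052112 (2002).
\bibitem{Chterental} O. Chterental and D. \v{Z}. Djokovi\'c, arXiv:quant-ph/0612184.
\bibitem{Dietrich} H. Dietrich, W. A. de Graaf, A. Marrani, and M. Origlia, J. Phys. A \textbf{55}, 095302 (2022).
\bibitem{Li19} D. Li, \emph{Entanglement classification via integer partitions}, arXiv preprint (May 2019).
\bibitem{Li18} D. Li, arXiv:1703.01598.
\bibitem{Petrovich} F. Petrovich, R. Rossignoli, and M. Cerezo, \emph{Classification of quantum states through conserved operators}, arXiv:2610.20988.
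\bibitem{Gour} G. Gour and N. R. Wallach, Phys. Rev. Lett. \textbf{111}, 060502 (2013).
\bibitem{Burchardt} A. Burchardt, G. M. Quinta, and R. Andr\'e, \emph{Entanglement classification via single entanglement measure}, arXiv:2106.00850.
\bibitem{Oeding} L. Oeding and I. Tan, \emph{Tensor decompositions with applications to LU and SLOCC equivalence of multipartite pure states}, arXiv:2402.12542.
\bibitem{Zhang26} Y. Zhang, \emph{Polynomial-time local-unitary equivalence of graph states}, arXiv:2610.00527.
\bibitem{Chitambar} E. Chitambar, C. A. Miller, and Y. Shi, \emph{Matrix pencils and entanglement classification}, arXiv:0911.1803.
\bibitem{ZZH} T. Zhang, M.-J. Zhao, and X. Huang, arXiv:1609.05987.
\bibitem{Kraus} B. Kraus, Phys. Rev. Lett. \textbf{104}, 020504 (2010).
\bibitem{Renegar} J. Renegar, J. Symbolic Comput. \textbf{13}, 255 (1992).
\bibitem{Turner} J. Turner and J. Morton, SIGMA \textbf{13}, 028 (2017).
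\bibitem{Babai} L. Babai and E. M. Luks, \emph{Canonical labeling of graphs}, Proc. STOC (1983).
\bibitem{Gantmacher} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2 (Chelsea, 1959), Chap. XII.
\bibitem{Klein} F. Klein, \emph{Lectures on the Icosahedron} (Dover, 1956).
\bibitem{Corwin} L. Corwin and F. P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and Their Applications, Part I} (Cambridge University Press, 1990), Sec. 3.1.
\bibitem{Burgisser} P. B\"urgisser, M. L. Do\u{g}an, V. Makam, M. Walter, and A. Wigderson, \emph{Polynomial time algorithms in invariant theory for torus actions}, Proc. CCC (2021).
\bibitem{Kannan} R. Kannan and A. Bachem, SIAM J. Comput. \textbf{8}, 499 (1979); A. Schrijver, \emph{Theory of Linear and Integer Programming} (Wiley, 1986), Chap. 5.
\bibitem{D5} J. Della Dora, C. Dicrescenzo, and D. Duval, \emph{About a new method for computing in algebraic number fields}, Proc. EUROCAL (1985).
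\bibitem{Schonhage} A. Sch\"onhage, \emph{On the power of random access machines}, Proc. ICALP (1979).
\end{thebibliography}

\end{document}
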